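\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\BF{\mathbf F}
\newcommand\BZ{\mathbf Z}
\newcommand\SE{\mathscr E}
\newcommand\SF{\mathscr F}
\newcommand\SG{\mathscr G}
\newcommand\SH{\mathscr H}
\newcommand\SN{\mathscr N}
\newcommand\SP{\mathscr P}
\newcommand\SQ{\mathscr Q}
\newcommand\SR{\mathscr R}
\newcommand\Fe{\mathfrak e}
\newcommand\Fp{\mathfrak p}
\newcommand\Ft{\mathfrak t}
\newcommand\Fz{\mathfrak z}
\newcommand\vf{\varphi}
\newcommand\iv{^{-1}}
\newcommand\uni{_{\operatorname{uni}}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\isom{\xrightarrow{\ \sim\ }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
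\newcommand\rmk{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.}\ }
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Green functions and tensor products]
{Generalized Green functions and tensor products for finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\BF_q$, in good characteristic.
We show that the mean value of any product of suitably normalized characteristic
functions of character sheaves on $G$ becomes, after a finite extension of the
ground field, a Laurent polynomial in $q$ with non-negative integer coefficients.
This carries the positivity of tensor product multiplicities, known for $GL_n$,
over to all types. In every characteristic, the same argument proves such a
positivity for the number of orbits of $G(\BF_q)$ on an arbitrary rational
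representation.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\par\medskip\noindent
Let $G$ be a connected reductive group over $\BF_q$, with Frobenius map $F$.
The characteristic functions of the $F$-stable character sheaves form a basis of
the space of class functions on $G^F$. Lusztig [L2] expressed their values through
the generalized Green functions of centralizers of semisimple elements, and gave an
algorithm for the latter which leaves certain scalars open. These scalars were
determined by Shoji [S] for classical groups, and by L\"ubeck and Shoji [LS] in
general, with the possible exception of one class in type $E_7$. (The second paper
also corrects the first for spin groups.) One wants these values in order to compute
with characters, and the basic quantity to compute is the mean value
\begin{equation*}
|G^F|\iv\sum_{g \in G^F}\chi_1(g)\cdots\chi_k(g)
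\end{equation*}
of a product. For $k = 2$ it is given by the orthogonality relations, on which the
algorithm rests. For $k \ge 3$ it governs the decomposition of tensor products.
Here the algorithm returns a long signed sum of rational functions of $q$, with no
visible structure.

Hiss and L\"ubeck [HL] computed such sums in small rank. They observed that for
unipotent characters of $GL_n$ the result is a polynomial in $q$ with non-negative
integer coefficients. Letellier [Le] proved this by means of quiver varieties, and
Scognamiglio [Sc] treated further characters of $GL_n$. A closely related statement is
Kac's conjecture [K] on the number of absolutely indecomposable representations of a
quiver. It was proved by Crawley-Boevey and Van den Bergh [CV] for indivisible dimension
vectors, and by Hausel, Letellier and Rodriguez-Villegas [HLR] in general. Jakob and Yun
[JY] extended the geometric side of this circle of ideas to the counting of
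indecomposable $G$-bundles on a curve. To our knowledge, no general positivity theorem
for tensor products was known outside type $A$.

In this paper we prove such a theorem for every connected reductive group in good
characteristic and for arbitrary character sheaves, including those which come from
non-trivial cuspidal pairs (Theorem 1.5). The mean value of a product is the trace of
Frobenius on a finite dimensional graded vector space, with no odd part and with
eigenvalues equal to powers of $q$ up to roots of unity. Hence over all sufficiently
divisible extensions of $\BF_q$ it is given by one Laurent polynomial with non-negative
integer coefficients. We deduce positivity for the products of the unipotent almost
characters $R_E$ in all types (Theorem 5.2), and for the tensor products of the
irreducible special unipotent characters of symplectic, orthogonal and spin groups
(Theorem 5.5). For $GL_n$ both families consist of all unipotent characters, while for
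$Sp_4$ positivity already fails for a non-special one. The theorem also allows one
factor to be the permutation character of a rational representation $V$. It follows,
with no restriction on the characteristic, that the number of orbits of $G^F$ on $V^F$
has the same positivity property (Theorem 5.3). For the representation spaces of
quivers this is a consequence of Kac's conjecture.

The proof uses neither quiver varieties nor the Fourier transform on the Lie algebra.
We push the tensor product of the sheaves forward from $[G/G]$ to $T/W$. The stalks of
the result are the cohomological form of sums of products of generalized Green
functions, and are modules over an equivariant cohomology ring. We show that this sheaf
is built from local systems on \emph{closed} cosets of subtori, each with a freeness
property over the cohomology of the classifying space of that subtorus. Summation over
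the coset then cancels the denominator, and no signs arise. The idea of deriving
positivity from freeness over such a ring is due to Efimov [E], and was developed for
reductive groups over $\mathbf C$ by Hennecart [H] and in [BDIKP]. Our use of depth is
of the kind introduced into equivariant cohomology by Duflot [D].

One point is left open. In bad characteristic, the statement on character sheaves is
proved only for those whose stalks are even in the sense of 1.1. We know this property
in general only when the characteristic is good.

\section{Generalized Green functions and mean values}

\para
Let $G$ be a connected reductive group over an algebraic closure of $\BF_q$, of
characteristic $p$, with Frobenius map $F$. We fix an $F$-stable Borel subgroup
$B = TU$, where $T$ is an $F$-stable maximal torus and $U$ is the unipotent radical.
Let $W$ be the Weyl group. We identify $\Ql$ with $\mathbf C$. By a complex on $G$ we
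mean a bounded constructible $\Ql$-complex on the quotient stack $[G/G]$ for the
conjugation action. For the six operations on stacks we refer to [LO].

Let $A$ be a complex on $G$ with an isomorphism $\vf : F^*A \isom A$. For $n \ge 1$
and $g \in G^{F^n}$, put
\begin{equation*}
\tag{1.1.1}
\chi_A^{(n)}(g) = \sum_j(-1)^j\Tr(\vf^n, \SH^j_gA), \qquad
m_A(n) = |G^{F^n}|\iv\sum_{g \in G^{F^n}}\chi^{(n)}_A(g).
\end{equation*}
We say that $(A,\vf)$ is \emph{even} if the following holds for all such $n$ and $g$.
\par\medskip\noindent
(1.1.2) \ $\SH^j_gA = 0$ for odd $j$. For even $j$, each eigenvalue of $\vf^n$ on
$\SH^j_gA$ is $q^{nj/2}$ times a root of unity.
\par\medskip\noindent
A tensor product of even complexes is even.

\para
Let $P = LU_P$ be a parabolic subgroup containing $B$, with Levi subgroup $L \supset T$, and let $(\Sigma, \SE)$
be a cuspidal pair for $L$ in the sense of [L1, 2.4]. Write $Z_L^0$ for the connected
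center of $L$. We shall use two properties of such a pair; for the second, see
[L1, 2.8].
\par\medskip\noindent
(1.2.1) \ $\Sigma \subset L$ is locally closed, and stable under conjugation by $L$ and
multiplication by $Z_L^0$. The local system $\SE$ on $\Sigma$ is $L$-equivariant. For
some $e \ge 1$ prime to $p$, it is also equivariant for the action $z : g \mapsto z^eg$
of $Z_L^0$.
\par\medskip\noindent
(1.2.2) \ A torus of $L$ which centralizes an element of $\Sigma$ lies in $Z_L^0$.
\par\medskip\noindent
The variety $\{(g, xP) \in G \times G/P \mid x\iv gx \in \Sigma U_P\}$ carries a local
system $\bar\SE$ obtained from $\SE$ by pull-back. Let $f$ be its projection to $G$, and put
\begin{equation*}
\tag{1.2.3}
K = f_!\bar\SE.
\end{equation*}
We call a direct summand of such a complex $K$ \emph{basic}. Suppose that $p$ is good
for $G$. Then cuspidal pairs are clean, $K$ is a shift of a semisimple perverse sheaf,
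and every character sheaf is basic up to shift ([L2, I, 4.4 and V, 23.1]). If
$\Sigma$ contains unipotent elements, the restriction of $\chi_K^{(1)}$ to the unipotent
elements is, up to sign, a generalized Green function. The next lemma is the only
information on these functions that we need. It is due to Lusztig.

\begin{lem}
Assume that $p$ is good for $G$.
\begin{enumerate}
\item
If $P, L, \Sigma$ are $F$-stable and $\vf_0 : F^*\SE \isom \SE$ has finite order on
stalks, then $K$ is even.
\item
Let $A$ be an $F$-stable character sheaf, shifted so as to be basic. Then
$\vf : F^*A \isom A$ can be chosen so that $(A,\vf)$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
At unipotent elements, condition (1.1.2) for $K$ is proved in [L2, V, \S24] (see 24.2,
24.6 and 24.8 there). Let $g = su$ be any element and put $H = Z_G^0(s)$. Then $p$ is
good for $H$. Decompose $f\iv(g)$ according to the connected components of $(G/P)^s$.
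Each part is the fibre over $u$ of a map of the same kind for $H$, with coefficients in
a sum of cuspidal local systems ([L2, II, 7.11 and \S8]). This gives (i).

For (ii), choose $n$ such that (i) applies to $F^n$ and to a complex $K$ containing $A$.
On the summand $A \otimes \Hom(A,K)$ of $K$, the map $F^n$ acts as $\vf^n \otimes \theta$
for some linear map $\theta$. Rescale $\vf$ so that $1$ is an eigenvalue of $\theta$.
Then the eigenvalues on the stalks of $A$ occur among those on the stalks of $K$.
\end{proof}

\para
Let $V$ be a finite dimensional rational representation of $G$ defined over $\BF_q$.
Let $K_V$ be the direct image with compact support of $\Ql$ under the projection
$\{(g,v) \in G \times V \mid gv = v\} \to G$. Its stalk at $g$ is the cohomology with
compact support of the vector space $V^g$. So $K_V$ is even, whatever $p$ is, and
$\chi^{(n)}_{K_V}$ is the permutation character of $G^{F^n}$ on $V^{F^n}$. We can now
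state the main result.

\begin{thm}
Let $A_1, \dots, A_k$ $(k \ge 0)$ be basic complexes on $G$, with isomorphisms
$\vf_i : F^*A_i \isom A_i$ such that each $(A_i,\vf_i)$ is even. Let $V$ be as in 1.4,
and put $A = K_V \otimes A_1 \otimes \cdots \otimes A_k$. Then there is a finite
dimensional graded vector space $M = \bigoplus_{j \in \BZ}M_j$ with a graded automorphism
$\tau$, all of whose eigenvalues are roots of unity, such that
\begin{equation*}
\tag{1.5.1}
m_A(n) = \sum_j\Tr(\tau^n, M_j)\,q^{nj} \qquad\text{for all } n \ge 1.
\end{equation*}
In particular, there is an integer $n_0 \ge 1$ such that
$m_A(n) = \sum_j(\dim M_j)\,q^{nj}$ whenever $n_0$ divides $n$.
\end{thm}

\para
By Lemma 1.3, in good characteristic the theorem applies to arbitrary $F$-stable
character sheaves; one may take $V = 0$. For $k = 0$ it has no hypothesis on $p$.

Choose a central extension $\widetilde G \to G$ by a torus, defined over $\BF_q$, such
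that $\widetilde G$ has simply connected derived group. The maps
$\widetilde G^{F^n} \to G^{F^n}$ are surjective by Lang's theorem. So $m_A(n)$ does not
change when $A$ is pulled back to $\widetilde G$. Evenness, (1.2.1) and (1.2.2) are
preserved as well, and the proof uses nothing else. We therefore assume in Sections 3
and 4 that the derived group of $G$ is simply connected.

\section{Preliminaries on sheaves on a torus}

\para
In this section $T$ is any torus and $\Psi$ is a finite set of non-trivial characters of
$T$. A \emph{layer} is a connected component of $\bigcap_{\psi \in \Psi'}\Ker\psi$, with
its reduced structure, for some $\Psi' \subset \Psi$. Thus $T$ is a layer, there are
finitely many layers, and each layer $S$ is a coset of a subtorus $Z_S$. Let $S^\circ$ be
the set of $t \in S$ such that every $\psi \in \Psi$ with $\psi(t) = 1$ is identically $1$
on $S$. It is open and dense in $S$, and $T$ is the disjoint union of the $S^\circ$.
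For two layers $S, S'$,
\begin{equation*}
\tag{2.1.1}
S^\circ \cap S' \ne \emptyset \quad\Longrightarrow\quad S \subset S'.
\end{equation*}
Let $T_d$ be the union of the layers of dimension at most $d$. Then $T_d - T_{d-1}$ is the
disjoint union of the $S^\circ$ with $\dim S = d$.

A sheaf on a coset $tZ$ of a subtorus $Z$ is \emph{of Kummer type} if its pull-back under
$Z \to tZ$, $z \mapsto tz^e$, is constant for some $e$ prime to $p$. Such a sheaf is a
direct sum of local systems of rank one. Those among them which are not constant have no
cohomology with compact support.

\para
Put $\Lambda = H^*(BT) = \Sym(X^*(T) \otimes \Ql)$, with the characters in degree $2$,
and $\Ft = \operatorname{Spec}\Lambda$. A subtorus $Z$ determines a linear subspace
$\Fz_Z \subset \Ft$. Let $\delta_Z \in \Lambda$ be the product of the linear forms
$\psi \in \Psi$ which are non-trivial on $Z$. For a layer $S$ we write $\Fz_S$ for
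$\Fz_{Z_S}$, and $\Fp_S$ for its prime ideal.

A \emph{$\Lambda$-sheaf} on $T$ is a graded sheaf $\SG = \bigoplus_j\SG^j$ of graded
$\Lambda$-modules with the following two properties. Each $\SG^j$ is a constructible
$\Ql$-sheaf. For each geometric point $x$, the graded dual $\SG_x^\vee$ of the stalk is a
finitely generated $\Lambda$-module. Words such as lisse are applied to $\SG$ degree by
degree. Depth is taken with respect to the graded maximal ideal, and the zero module has
infinite depth. We consider two conditions on $\SG$.
\par\medskip\noindent
(A) \ For each layer $S$, the restriction $\SG|_{S^\circ}$ extends to a sheaf of Kummer
type on $S$, and $\SG_t^\vee$ has depth at least $\dim S$ for $t \in S^\circ$.
\par\medskip\noindent
(B) \ Let $Z$ be any subtorus, $t \in T$, and let $\eta$ be a geometric generic point of
$tZ$. Then the map $\SG_\eta^\vee \to \SG_t^\vee$ dual to a specialization map becomes an
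isomorphism when $\delta_Z$ is inverted.
\par\medskip\noindent
Both conditions pass to direct summands. Let $\SG_{\le d} \subset \SG$ be the subsheaf of
sections with support in $T_d$. It is again a $\Lambda$-sheaf.

\begin{prop}
Assume that $\SG$ satisfies {\rm (A)} and {\rm (B)}. Then for each $d \ge 0$,
\begin{equation*}
\SG_{\le d}/\SG_{\le d-1} \simeq \bigoplus_{\dim S = d}\SP_S,
\end{equation*}
where $\SP_S$ is a $\Lambda$-sheaf of Kummer type on the layer $S$, extended by zero.
For $t \in S$, the module $\SP_{S,t}^\vee$ is either zero or Cohen--Macaulay of dimension
$d$ with support $\Fz_S$.
\end{prop}

\begin{proof}
We use descending induction on $d$. Put $\SR = \SG/\SG_{\le d}$. By induction, $\SR$ has a
finite filtration whose quotients are the $\SP_{S'}$ with $\dim S' > d$. Let $S$ be a layer
of dimension $d$. By (2.1.1), each $\SP_{S'}$ is lisse or zero on $S^\circ$. Hence $\SR$ is
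lisse on $S^\circ$, and so is $\SG_{\le d}$. The fundamental group of $S^\circ$ maps onto
that of $S$. So by (A), $\SG_{\le d}|_{S^\circ}$ extends uniquely to a $\Lambda$-sheaf
$\SP_S$ of Kummer type on $S$. We obtain an exact sequence
\begin{equation*}
\tag{2.3.1}
0 \longrightarrow \SG_{\le d-1} \longrightarrow \SG_{\le d}
\xrightarrow{\ \alpha\ } \bigoplus_{\dim S = d}\SP_S,
\end{equation*}
since the last term is the direct image of the restriction of $\SG_{\le d}$ to
$T_d - T_{d-1}$.

We first prove the assertion on $\SP_{S,t}^\vee$. As $\SP_S$ is lisse, we may take
$t \in S^\circ$. Then there is an exact sequence
\begin{equation*}
0 \longrightarrow \SR_t^\vee \longrightarrow \SG_t^\vee
\longrightarrow \SP_{S,t}^\vee \longrightarrow 0.
\end{equation*}
The first term has depth at least $d+1$ by induction, and the second has depth at least $d$
by (A). Hence the third has depth at least $d$. It is now enough to show that its support
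lies in $\Fz_S$.

Take a closed point $\xi \in \Ft - \Fz_S$. Let $Z$ be the identity component of the common
kernel of those $\psi \in \Psi$ which vanish at $\xi$. Then $\xi \in \Fz_Z$ and
$\delta_Z(\xi) \ne 0$. In particular $Z \not\subset Z_S$. By (2.1.1), $S$ is the only layer
of dimension at most $d$ through $t$. So $tZ \not\subset T_d$, and the stalk of
$\SG_{\le d}$ at a geometric generic point $\eta$ of $tZ$ is zero. The composite
$\SG_\eta^\vee \to \SG_t^\vee \to \SP_{S,t}^\vee$ factors through the dual of this stalk, so
it is zero. By (B), it becomes surjective when $\delta_Z$ is inverted. Hence $\xi$ is not in
the support of $\SP_{S,t}^\vee$.

It remains to show that $\alpha$ is surjective, that is, that for every $t \in T$ the map
\begin{equation*}
\alpha_t^\vee : \bigoplus_{\dim S = d,\ t \in S}\SP_{S,t}^\vee
\longrightarrow (\SG_{\le d})_t^\vee
\end{equation*}
is injective. By what we have just proved, the associated primes of the source are among
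the $\Fp_S$ for the layers $S$ in the sum. So it suffices to prove injectivity after
localizing at each such $\Fp_S$. Distinct layers through $t$ have distinct tori, so only the
summand indexed by $S$ survives this localization.

Fix a specialization from a geometric generic point $\eta$ of $S$ to $t$. Call a
$\Lambda$-sheaf \emph{good} if the resulting map on dual stalks is an isomorphism at
$\Fp_S$. The sheaf $\SG$ is good by (B), since $\delta_{Z_S} \notin \Fp_S$. Each $\SP_{S'}$
with $\dim S' > d$ is good, as we see in three cases. If $S \subset S'$, it is lisse on $S$.
If $t \notin S'$, both stalks vanish. If $t \in S'$ and $S \not\subset S'$, the stalk at
$\eta$ vanishes, and the dual stalk at $t$ vanishes at $\Fp_S$ because
$\Fz_S \not\subset \Fz_{S'}$. By the five lemma $\SR$ is good, and hence so is
$\SG_{\le d}$. Finally $(\SG_{\le d})_\eta = \SP_{S,\eta} \simeq \SP_{S,t}$. Thus
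$\alpha_t^\vee$ is an isomorphism at $\Fp_S$, and the proof is complete.
\end{proof}

\section{Proof of Theorem 1.5 -- restriction to a Borel subgroup}

\para
We return to the setting of Theorem 1.5. Let $A_i$ be a direct summand of the complex $K_i$
attached to $P_i, L_i, \Sigma_i, \SE_i$. Then $A$ is a direct summand of
$K' = K_V \otimes K_1 \otimes \cdots \otimes K_k$. The Frobenius map plays no role in this
section. Put $X = V \times G/P_1 \times \cdots \times G/P_k$ and
\begin{equation*}
Y = \{(b, v, x_1P_1, \dots, x_kP_k) \in B \times X \mid
bv = v,\ x_i\iv bx_i \in \Sigma_iU_{P_i} \text{ for all } i\}.
\end{equation*}
The group $B$ acts on $Y$, by conjugation on the first factor. Let $\SE$ now denote the
tensor product of the pull-backs of the $\SE_i$ to $Y$. It is a $B$-equivariant local
system. Let $\rho : Y \to T$ be the $B$-invariant map induced by the projection $B \to T$.

Let $\Psi$ consist of the roots of $G$ and the non-trivial weights of $V$. The corresponding
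layers are permuted by $W$ and by $F$. Using root subgroups and Bruhat cells, we see the
following.
\par\medskip\noindent
(3.1.1) \ $B \times X$ is a finite disjoint union of $T$-stable locally closed subvarieties,
each $T$-isomorphic to a product $T \times N$. Here $T$ acts trivially on the first factor,
and $N$ is a $T$-module whose non-trivial weights lie in $\Psi$.

\para
For a $T$-stable locally closed subvariety $Y' \subset Y$, we regard $\rho$ as a morphism
$[Y'/T] \to T$ and put $\SG(Y') = \bigoplus_j\SH^j(\rho_!\SE)$. The stalk at $x$ is
$H_c^*([Y'_x/T], \SE)$, where $Y'_x$ is the fibre of $\rho$. Its graded dual is the
$T$-equivariant cohomology of $Y'_x$ with coefficients in the Verdier dual of $\SE$, which is
finitely generated over $\Lambda$. So $\SG(Y')$ is a $\Lambda$-sheaf.

Similarly, let $\rho_B : [B/B] \to T$ be the projection, and put
\begin{equation*}
\tag{3.2.1}
\SG = \bigoplus_j\SH^j\bigl(\rho_{B!}(A|_B)\bigr).
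\end{equation*}
It is a sheaf of modules over $H^*(BB) = \Lambda$. The map $[Y/T] \to [Y/B]$ is a fibration in
affine spaces. Hence, by base change, the sheaf (3.2.1) formed with $K'$ in place of $A$ is
$\SG(Y)$, up to a shift of the grading. So $\SG$ is a direct summand of a shift of $\SG(Y)$.

\begin{lem}
Let $Z \subset T$ be a subtorus. The fixed point set $Y^Z$ is stable under the translations
$(b,x) \mapsto (zb,x)$, $z \in Z$. Let $Y' \subset Y^Z$ be a closed subvariety stable under
$T$ and under these translations. Then $\SG(Y')$ is of Kummer type on each coset of $Z$, and
its dual stalks have depth at least $\dim Z$.
\end{lem}

\begin{proof}
Let $(b, v, (x_iP_i)) \in Y^Z$. Then $x_i\iv Zx_i \subset P_i$. The image of this torus in
$L_i$ centralizes the image of $x_i\iv bx_i$, which lies in $\Sigma_i$. By (1.2.2) it is
contained in $Z_{L_i}^0$. Thus translation by $z$ multiplies the image of $x_i\iv bx_i$ in
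$L_i$ by an element of $Z_{L_i}^0$, which depends algebraically on $z$ and on the point. By
(1.2.1), $Y^Z$ is stable under translations, and for a suitable $e$ prime to $p$ the local
system $\SE$ is equivariant for the action of $z \in Z$ by translation by $z^e$. This action
commutes with that of $T$, and $\rho$ intertwines it with the action $t \mapsto z^et$ on $T$.
So $\SG(Y')$ is equivariant for the latter action, and is of Kummer type on each coset.

Write $T = Z \times T'$. The connected group $Z$ acts trivially on $Y'$, hence on $\SE$. So
$[Y'_x/T] = BZ \times [Y'_x/T']$, and $\SE$ comes from the second factor. By the K\"unneth
formula, the dual stalk at $x$ is free over $H^*(BZ)$. This gives the bound on the depth.
\end{proof}

\begin{prop}
The $\Lambda$-sheaf $\SG$ satisfies {\rm (A)} and {\rm (B)}.
\end{prop}

\begin{proof}
By 3.2, it is enough to treat $\SG(Y)$.

Let $S$ be a layer. Let $U_S$ be the centralizer of $S$ in $U$, and let $Y^S \subset Y$ be the
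set of points fixed by all elements of $S$. Conjugation gives a morphism
\begin{equation*}
\tag{3.4.1}
U \times^{U_S} (S^\circ U_S) \longrightarrow S^\circ U.
\end{equation*}
For $t \in S^\circ$ we have $Z_U(t) = U_S$, and the semisimple part of any element of $tU$ is
$U$-conjugate to $t$. So (3.4.1) is bijective. It is \'etale, since the roots of $U$ which are
not roots of $U_S$ do not take the value $1$ on $S^\circ$. Hence it is an isomorphism.

Now let $(b,x) \in Y$ with $b \in tU_S$, $t \in S^\circ$. Then $t$ is the semisimple part of
$b$. Since $b$ fixes $x$, so does $t$. By (3.1.1), $x$ is then fixed by all of $S$. It follows
that over $S^\circ$ the stacks $[Y/B]$ and $[Y^S/TU_S]$ agree, up to nilpotents. Therefore
$\SG(Y)$ and $\SG(Y^S)$ have the same restriction to $S^\circ$, up to a shift of the grading.
Lemma 3.3, applied to $Z = Z_S$ and $Y' = Y^S$, now gives (A).

Next let $Z$ be any subtorus. By (3.1.1), $Y - Y^Z$ is a finite disjoint union of $T$-stable
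locally closed subvarieties, on each of which some coordinate function vanishes nowhere and
has a weight $\psi \in \Psi$ which is non-trivial on $Z$. On such a subvariety the equivariant
line bundle defined by $\psi$ is trivial, so $\psi \in \Lambda$ acts by zero on the
cohomology. Hence a power of $\delta_Z$ annihilates $\SG(Y - Y^Z)$. By the long exact
sequence, the restriction map $\SG(Y) \to \SG(Y^Z)$ induces an isomorphism on the dual stalks
at every geometric point once $\delta_Z$ is inverted. By Lemma 3.3, $\SG(Y^Z)$ is lisse on
$tZ$, so its specialization maps along $tZ$ are isomorphisms. This proves (B).
\end{proof}

\section{Proof of Theorem 1.5 -- passage to $T/W$}

\para
Let $\pi : [G/G] \to T/W$ be the Steinberg map, and let $\nu : T \to T/W$ be the quotient map.
Put
\begin{equation*}
\SF = \bigoplus_j\SF^j, \qquad \SF^j = \SH^j(\pi_!A).
\end{equation*}
This is a sheaf of modules over $H^*(BG) = \Lambda^W$, with a Frobenius structure. Let
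$t \in T$. Since the derived group of $G$ is simply connected, $H = Z_G(t)$ is connected, and
its Weyl group is the stabilizer $W_t$ of $t$ in $W$ ([St, \S8]). By the Jordan decomposition,
\begin{equation*}
\tag{4.1.1}
\SF_{\nu(t)} = H_c^*([tH\uni/H], A),
\end{equation*}
where $H\uni$ is the unipotent variety of $H$. So this stalk is a module over
$H^*(BH) = \Lambda^{W_t}$.

A fibre of $\pi$ consists of finitely many conjugacy classes, and the class of $g$ gives the
stack $BZ_G(g)$. For a connected linear algebraic group $C$ over $\BF_q$, the groups
$H_c^j(BC)$ vanish for odd $j$ and for $j > 0$, and their dimensions grow polynomially in
$|j|$. The eigenvalues of Frobenius on them are $q^{j/2}$ times roots of unity. Since $A$ is
even, we conclude the following.
\par\medskip\noindent
(4.1.2) \ $\SF^j = 0$ for odd $j$. For $y \in (T/W)^{F^n}$, each eigenvalue of $F^n$ on
$\SF^j_y$ is $q^{nj/2}$ times a root of unity.
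\par\medskip\noindent
The trace formula for stacks ([Su]), applied to the fibres of $\pi$, now gives
\begin{equation*}
\tag{4.1.3}
m_A(n) = \sum_{y \in (T/W)^{F^n}}\ \sum_j\Tr(F^n, \SF^j_y),
\end{equation*}
and the series converges absolutely.

\para
The natural map $\sigma : [B/B] \to [G/G]$ is proper, and $\pi\sigma = \nu\rho_B$. It is the
quotient by $G$ of the Grothendieck--Springer map, so $\Ql \to \sigma_*\Ql$ is the inclusion
of a direct summand. By the projection formula we obtain:
\par\medskip\noindent
(4.2.1) \ The pull-back map $\SF \to \nu_*\SG$ is the inclusion of a direct summand, as
sheaves of $\Lambda^W$-modules.
\par\medskip\noindent
Let $\iota : \nu^*\SF \to \SG$ be the adjoint map. For $t$ and $H$ as in 4.1, the isomorphism
(3.4.1) identifies $\SG_t$ with $H_c^*([t(U \cap H)/B \cap H], A)$. Then $\iota_t$ is the
pull-back along the map $\sigma$ for the group $H$, restricted to $tH\uni$. The same splitting
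for $H$ gives:
\par\medskip\noindent
(4.2.2) \ $\iota_t$ is injective and $\Lambda^{W_t}$-linear, for every $t \in T$.

\para
Let $\SF_{\le d} \subset \SF$ be the subsheaf of sections with support in $\nu(T_d)$. It is
stable under Frobenius. Put $\SF_d = \SF_{\le d}/\SF_{\le d-1}$. Let $\SP_S$ be the sheaves
attached to $\SG$ by Propositions 2.3 and 3.4.

For a layer $S$, all points of $S^\circ$ have the same stabilizer $W_S$ in $W$. It is generated
by the reflections in the roots which are identically $1$ on $S$. The map $F$ acts on $X^*(T)$
as $q$ times an automorphism of finite order. Fix a positive definite form on
$X^*(T) \otimes \mathbf Q$ which is invariant under $W$ and under this automorphism. Let
$\Fe_S \subset X^*(T) \otimes \Ql$ be the orthogonal complement of the characters which are
trivial on $Z_S$. Then $\Fe_S$ maps isomorphically onto $X^*(Z_S) \otimes \Ql$, and
$\Sym\Fe_S \subset \Lambda^{W_S}$.

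\begin{lem}
Let $d \ge 0$, and let $S$ run over the layers of dimension $d$.
\begin{enumerate}
\item
The restriction of $\nu^*\SF_{\le d}$ to $S^\circ$ extends to a sheaf $\SQ_S$ of Kummer type on
$S$. The actions of $W$ and $F$ extend to $\bigoplus_S\SQ_S$, and
$\SF_d \simeq (\nu_*\bigoplus_S\SQ_S)^W$, compatibly with $F$.
\item
$\Sym\Fe_S$ acts on $\SQ_S$, compatibly with $W$ and $F$. For $t \in S$, the module
$\SQ_{S,t}^\vee$ is free of finite rank over $\Sym\Fe_S$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\nu_*$ is exact, and $\nu\iv\nu(T_d) = T_d$. So by (4.2.1) and Proposition 2.3,
\begin{equation*}
\tag{4.4.1}
\SF_d \text{ is a direct summand of } \bigoplus_S\nu_*\SP_S,
\text{ as a sheaf of $\Lambda^W$-modules.}
\end{equation*}
On $S^\circ$ we have $\nu^*\SF_{\le d} = \nu^*\SF_d$. By (4.4.1), this is a direct summand of
the restriction of $\bigoplus_{w \in W/W_S}w^*\SP_{w(S)}$. Hence it extends to a sheaf $\SQ_S$
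of Kummer type. Morphisms between lisse sheaves extend uniquely from $S^\circ$ to $S$, so the
actions of $W$ and $F$ extend.

Each $\nu_*\SP_S$ is the direct image of its restriction to $\nu(T_d - T_{d-1})$. By (4.4.1)
the same holds for $\SF_d$. It also holds for $(\nu_*\bigoplus_S\SQ_S)^W$. On
$\nu(T_d - T_{d-1})$ these two sheaves are canonically isomorphic, since
$(\nu_*\nu^*\SF_d)^W = \SF_d$. This proves (i).

The map $\nu$ is a quotient by a finite group, so it is surjective on strict localizations.
Hence $\nu^*\SF_{\le d}$ is the subsheaf of sections of $\nu^*\SF$ with support in $T_d$. As
$\iota$ is injective, this subsheaf is $\iota\iv(\SG_{\le d})$. By (4.2.2), it follows that
$\iota$ identifies $\SQ_S|_{S^\circ}$ with a subsheaf of $\SP_S|_{S^\circ}$ which is stable under
$\Lambda^{W_S}$. On stalks this action is the natural one on (4.1.1). So it is compatible with
$W$ and $F$, and it extends to $\SQ_S$.

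For the last assertion we may take $t \in S^\circ$. The module $\SP_{S,t}^\vee$ has support in
$\Fz_S$, so it is finitely generated over $\Sym\Fe_S$. Hence so is its quotient
$\SQ_{S,t}^\vee$. By (4.4.1), $\SQ_{S,t}^\vee$ has depth at least $d$ over $\Lambda^W$. It is
finitely generated over each of the rings $\Lambda^W$, $\Lambda^{W_S}$ and $\Sym\Fe_S$, so its
depth is the same over all three. Since $\Sym\Fe_S$ is a polynomial ring in $d$ variables, the
Auslander--Buchsbaum formula shows that $\SQ_{S,t}^\vee$ is free.
\end{proof}

\para
We now finish the proof of Theorem 1.5. Write $d_S = \dim S$. Let $\SN_S \subset \SQ_S$ be the
subsheaf annihilated by $\Fe_S$. By Lemma 4.4 (ii), it is a graded sheaf of Kummer type and of
finite total rank. It lives in even degrees, by (4.1.2). We first take $n = 1$. By (4.1.3) and
Lemma 4.4 (i),
\begin{equation*}
\tag{4.5.1}
m_A(1) = |W|\iv\sum_{w \in W}\ \sum_{S = wF(S)}\ \sum_{t \in S^{wF}}\Tr(wF, \SQ_{S,t}),
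\end{equation*}
where the trace is summed over all degrees.

Fix $\phi = wF$ and a $\phi$-stable layer $S$. The map $\phi$ acts on $\Fe_S$ as it does on
$X^*(Z_S) \otimes \Ql$, with eigenvalues of absolute value $q$. The usual formula for the order
of a finite torus reads
\begin{equation*}
|Z_S^\phi| = q^{d_S}\det(1 - \phi\iv, \Fe_S).
\end{equation*}
The stalk $\SN_{S,t}$ is dual to the space of generators of the free module $\SQ_{S,t}^\vee$.
Therefore
\begin{equation*}
\tag{4.5.2}
\Tr(\phi, \SQ_{S,t}) = \frac{\Tr(\phi, \SN_{S,t})}{\det(1 - \phi\iv, \Fe_S)}
= \frac{q^{d_S}}{|Z_S^\phi|}\Tr(\phi, \SN_{S,t}).
\end{equation*}
By Lang's theorem, $S^\phi$ has $|Z_S^\phi|$ elements. The sheaf $\SN_S$ is the direct sum of the
constant sheaf with fibre $H^0(S, \SN_S)$ and of a sheaf without cohomology with compact support.
By the Grothendieck trace formula, the second summand contributes nothing to the sum over
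$S^\phi$. So (4.5.2) gives
\begin{equation*}
\tag{4.5.3}
\sum_{t \in S^\phi}\Tr(\phi, \SQ_{S,t}) = q^{d_S}\Tr(\phi, H^0(S, \SN_S)).
\end{equation*}
We define, with $S$ running over all layers and $(-d_S)$ denoting a Tate twist,
\begin{equation*}
\tag{4.5.4}
M_j = \Bigl(\bigoplus_S H^0\bigl(S, \SN_S^{\,2j - 2d_S}\bigr)(-d_S)\Bigr)^W.
\end{equation*}
Then $M = \bigoplus_jM_j$ is finite dimensional. By (4.5.1) and (4.5.3), we have
$m_A(1) = \Tr(F, M)$. The construction of $M$ does not change when $F$ is replaced by $F^n$. Hence
$m_A(n) = \Tr(F^n, M)$ for all $n$.

Let $\tau$ act on $M_j$ as $q^{-j}F$. Choose $n$ such that every $S^\circ$ is $F^n$-stable and
contains an $F^n$-fixed point $t$. Then $H^0(S, \SN_S^i)$ embeds in $\SF^i_{\nu(t)}$, compatibly
with $F^n$. By (4.1.2), the eigenvalues of $\tau^n$ are roots of unity, and hence so are those of
$\tau$. This gives (1.5.1), and Theorem 1.5 is proved. \qed

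\section{Tensor products and orbits}

\para
For class functions $\chi_1, \dots, \chi_k$ on $G^{F^n}$, let $m(\chi_1, \dots, \chi_k)$ be the
mean value of their product. We shall use the following remark. If a Laurent polynomial with
rational coefficients takes values with bounded denominators at infinitely many powers of $q$,
then it is a polynomial. Indeed, its part of negative degree tends to zero and has bounded
denominators at these points.

Assume that $G$ is split. For an irreducible representation $E$ of $W$, let
\begin{equation*}
R_E^{(n)} = |W|\iv\sum_{w \in W}\Tr(w, E)\,R_{T_w}(1)
\end{equation*}
be the almost character of $G^{F^n}$, where the $R_{T_w}(1)$ are the Deligne--Lusztig characters.
The complex $\sigma_*\Ql$ is the complex (1.2.3) for $L = \Sigma = T$ and $\SE = \Ql$. It
decomposes as $\bigoplus_E E \otimes K_E$, compatibly with $F$. If $p$ is good, each $K_E$ is even
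by Lemma 1.3 (i), and $\chi_{K_E}^{(n)} = R_E^{(n)}$ for all large $n$ by [L3, Theorem 1.14].

\begin{thm}
Assume that $G$ is split and that $p$ is good. Let $E_1, \dots, E_k$ be irreducible
representations of $W$. Then there are an integer $n_0 \ge 1$ and a polynomial $\Pi$ with
non-negative integer coefficients such that
\begin{equation*}
m(R_{E_1}^{(n)}, \dots, R_{E_k}^{(n)}) = \Pi(q^n)
\end{equation*}
whenever $n_0$ divides $n$. Moreover $\Pi(0) \ge \dim(E_1 \otimes \cdots \otimes E_k)^W$.
\end{thm}

\begin{proof}
Apply Theorem 1.5 with $V = 0$ and $A_i = K_{E_i}$. The mean values lie in $|W|^{-k}\BZ$, so the
Laurent polynomial obtained is a polynomial.

For the inequality, consider the layer $S = T$ in (4.5.4). On $T^\circ$, the sheaf $\nu^*\SF$ is
constant with fibre $E_1 \otimes \cdots \otimes E_k \otimes H_c^*(BT)$. (We use here that
representations of $W$ are self-dual.) The part of $H_c^*(BT)$ annihilated by $\Fe_T$ is the line
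in degree $-2\dim T$, on which $W$ acts trivially. So this layer contributes
$(E_1 \otimes \cdots \otimes E_k)^W$ to $M_0$.
\end{proof}

\begin{thm}
Let $G$ be any connected reductive group over $\BF_q$, in any characteristic, and let $V$ be a
rational representation of $G$ defined over $\BF_q$. Then there are an integer $n_0 \ge 1$ and a
polynomial $\Pi$ with non-negative integer coefficients such that $G^{F^n}$ has exactly
$\Pi(q^n)$ orbits on $V^{F^n}$ whenever $n_0$ divides $n$. If $p$ is good, the same holds with
$V$ replaced by $V \times G/P_1 \times \cdots \times G/P_k$, for any $F$-stable parabolic
subgroups $P_i$.
\end{thm}

\begin{proof}
The number of orbits is the mean value of the permutation character. So the first assertion is
the case $k = 0$ of Theorem 1.5, together with the remark in 5.1. For the second, we may assume
that $P_i \supset B$. Let $A_i$ be the direct image of $\Ql$ under $[P_i/P_i] \to [G/G]$. Its
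characteristic function is the permutation character on $(G/P_i)^{F^n}$. It is a direct summand
of $\sigma_*\Ql$, compatibly with $F$, so it is basic and even. Theorem 1.5 applies again.
\end{proof}

\para
We now pass to irreducible characters. Assume that $G$ is split and almost simple of type $B$,
$C$ or $D$, and that $p$ is odd. Let $\rho_E^{(n)}$ be the unipotent character of $G^{F^n}$ in the
principal series corresponding to $E$. It takes rational values. The special unipotent characters
are those for which $E$ is special in the sense of [L4, 4.1].

After replacing $q$ by a power, we may assume that all unipotent character sheaves $A$ are
$F$-stable. We shift each $A$ so that it is basic, attached to a pair $(\Sigma, \SE)$ for a Levi
subgroup $L$, and we choose $\vf$ as in Lemma 1.3 (ii). Put $2e_A = \dim L - \dim\Sigma$. This
number has the parity of the semisimple rank of $L$, which is of the form $j(j+1)$ or $4j^2$. So
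$e_A$ is an integer. Put $\widehat\chi_A^{(n)} = q^{ne_A}\chi_A^{(n)}$. We need three known facts.
\par\medskip\noindent
(a) \ The functions $\widehat\chi_A^{(n)}$ are orthonormal. The complex conjugate of
$\widehat\chi_A^{(n)}$ is $\zeta_A^n\,\widehat\chi_{A'}^{(n)}$, where $A'$ corresponds to the Verdier
dual of $A$ and $\zeta_A$ is a root of unity ([L2, V, \S25]).
\par\medskip\noindent
(b) \ There are numbers $\xi_A$ of absolute value $1$ such that, for all $n$ and $E$,
\begin{equation*}
\tag{5.4.1}
\rho_E^{(n)} = \sum_A\xi_A^n\,c_{A,E}\,\widehat\chi_A^{(n)},
\end{equation*}
where $c_{A,E}$ is the entry of Lusztig's Fourier matrix indexed by $A$ and $E$
([L2, III, \S14 and V, 23.1]). The number $\xi_A$ is a normalized eigenvalue of Frobenius, which
accounts for the exponent $n$.
\par\medskip\noindent
(c) \ The $c_{A,E}$ are rational, and $c_{A,E} \ge 0$ if $E$ is special ([L4, Chapter 4]). In the
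types considered, the vectors $(c_{A,E})_E$ are non-zero and pairwise distinct
([DM, Proposition 6.3]).

\begin{thm}
Let $G$ be as in 5.4, and let $E_1, \dots, E_k$ be special representations of $W$. Then there are
an integer $n_0 \ge 1$ and a polynomial $\Pi$ with non-negative rational coefficients such that,
whenever $n_0$ divides $n$, the trivial character occurs in
$\rho_{E_1}^{(n)} \otimes \cdots \otimes \rho_{E_k}^{(n)}$ with multiplicity $\Pi(q^n)$.
\end{thm}

\begin{proof}
Take the complex conjugate of (5.4.1). By (a), we get
\begin{equation*}
(\xi_A\iv\zeta_A)^n\,c_{A,E} = \xi_{A'}^n\,c_{A',E} \qquad\text{for all $n \ge 1$ and all $E$}.
\end{equation*}
Comparing $n = 1$ and $n = 2$, we find that $c_{A,E} = c_{A',E}$ for all $E$. By (c), $A' = A$, and
then $\xi_A^2 = \zeta_A$. So each $\xi_A$ is a root of unity. For $n$ sufficiently divisible,
(5.4.1) and (c) therefore express each $\rho_{E_i}^{(n)}$ as a linear combination of the
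$q^{ne_A}\chi_A^{(n)}$, with non-negative rational coefficients independent of $n$. Expand the
product, and apply Theorem 1.5 to each term. The resulting Laurent polynomial has non-negative
coefficients, and it is a polynomial by the remark in 5.1.
\end{proof}

\rmk
(i) The extension of the ground field cannot be omitted. The multiplicative group acting on a
line with weight $3$ has $1 + \gcd(3, q-1)$ orbits. But suppose that a mean value is already known
to be given by one polynomial on a set of prime powers which contains infinitely many of the $q^n$
with $n_0 \mid n$. Then that polynomial is $\Pi$. For $GL_n$, the $R_E$ are the unipotent
characters, and polynomiality for all $q$ follows from Green's character formula. So Theorem 5.2
contains the positivity theorem of [Le].

(ii) Theorem 5.5 does not extend to all unipotent characters. The cuspidal unipotent character
$\theta$ of $Sp_4(q)$, $q$ odd, has degree $q(q-1)^2/2$, and its values at non-central elements are
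$O(q^2)$ ([Sr]). For $k \ge 12$, the mean value of $\theta^k$ is therefore
\begin{equation*}
2^{1-k}q^{3k-10}\bigl(1 - 2kq\iv + O(q^{-2})\bigr),
\end{equation*}
and the second coefficient is negative.

\end{document}
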